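# Nearly ideal wave diodes in one dimensional lattices with cubic-quintic nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite, lossless, cubic-quintic discrete nonlinear Schrödinger lattice between two linear chains can come arbitrarily close to an ideal wave diode. For any ε > 0 and any window of incident intensities, we construct a weakly tilted superlattice that transmits at least 1 − ε from the left and at most ε from the right. One lattice does this throughout the window, on every stationary branch, and for all wavenumbers outside a set of measure less than ε. The mechanism is spatial autoresonance. We then treat the time dependent equation. For any given carrier wavenumber, a linear trimer with a nonlinear tail meets the same two bounds for Gaussian wave packets in any prescribed range of amplitudes. All results are analytical.

## I. INTRODUCTION

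A wave that changes the medium through which it travels need not be transmitted equally in the two directions. Nonlinearity therefore offers a route to a wave diode without an external bias. A good diode should lose little in the forward direction and leak little in the backward direction, and it should keep both properties when the intensity or frequency changes.

Early optical proposals used nonlinear multilayers with a graded index [1]. Chirped gratings were later proposed as soliton diodes [2]. In acoustics, a nonlinear medium was combined with a frequency filter [3].

For a single nonlinear resonator, the forward transmission is at most $4r/(1+r)^2$, where $r$ is the nonreciprocal intensity ratio [4]. Two resonators can exceed this bound [5], and transmissions of 95–99% have been measured over a power range of about 6 dB [6]. A recent superconducting diode reaches 53 dB of contrast at 4.6 dB of insertion loss, and keeps 20 dB of contrast over a relative bandwidth of about $10^{-3}$ [7].

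For lattices, the basic model is the discrete nonlinear Schrödinger (DNLS) diode of Lepri and Casati [8,9]. Wasay [10] added a quintic response and studied two, three and four nonlinear sites. There, additional sites improved rectification but reduced transmission, and small wavenumbers were favored. The wave packet transmission coefficients of the dimer were about 0.076 and 0.116. Saturable versions of the model are studied in [11–13]. These works evaluate short chains at selected parameter values.

In this paper we determine how well the cubic-quintic model can perform when the number of sites is unrestricted. Theorem 1 shows that forward transmission, isolation, intensity range and coverage of the band can be made as good as desired simultaneously. To our knowledge, this has not been shown before for a passive nonlinear lattice. Since highly transmitting stationary states can be unstable [9], we also prove a diode theorem directly for the time dependent equation (Theorem 2).

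Both constructions use known physical effects. The first combines the coupled-mode description of nonlinear gratings [14] with autoresonance, in which an oscillator locks to a swept drive for only one sign of the sweep [15,16]. The second uses the arrangement of a nonlinear medium and a filter [3], with the spectral broadening by self-phase modulation familiar from Mamyshev's regenerator [17]. The estimates that turn these effects into nearly ideal diodes are proved below.

## II. THE MODEL

With $\tau$ denoting time, the cubic-quintic DNLS equation is

$$
i\frac{d\psi_n}{d\tau}=-\psi_{n+1}-\psi_{n-1}+W_n(\psi)\psi_n,\qquad
W_n(\psi)=V_n+\gamma_n|\psi_n|^2+\nu_n|\psi_n|^4. \tag{1}
$$

The coefficients are real, satisfy $\gamma_n,\nu_n\ge0$, and vanish outside $1\le n\le N$. The norm $\|\psi\|^2=\sum_n|\psi_n|^2$ is conserved, so solutions of finite norm exist for all times.

Stationary solutions $\psi_n=\phi_ne^{-i\omega\tau}$, with $\omega=-2\cos k$ and $0<k<\pi$, obey the transfer map

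$$
\phi_{n-1}=-\phi_{n+1}+(2\cos k+W_n)\phi_n. \tag{2}
$$

A state incident from the left has the form

$$
\phi_n=R_0e^{ikn}+Re^{-ikn}\quad(n\le1),\qquad \phi_n=Te^{ikn}\quad(n\ge N). \tag{3}
$$

A state incident from the right has the mirror-image form. We write $t_+$ and $t_-$ for $|T|^2/|R_0|^2$ in the two cases.

Put $s=\sin k$ and define right and left moving amplitudes on each bond by

$$
\phi_n=a_n+b_n,\qquad \phi_{n+1}=a_ne^{ik}+b_ne^{-ik}.
$$

Then (2) is equivalent to

$$
a_n=e^{ik}a_{n-1}-\frac{iW_n\phi_n}{2s},\qquad
b_n=e^{-ik}b_{n-1}+\frac{iW_n\phi_n}{2s}, \tag{4}
$$

where $\phi_n=e^{ik}a_{n-1}+e^{-ik}b_{n-1}$. We remove the overall phase by introducing

$$
m=\frac{|a|^2-|b|^2}{2},\qquad S=\frac{|a|^2+|b|^2}{2},\qquad \zeta=a\bar b=X+iY. \tag{5}
$$

These satisfy $S^2=m^2+|\zeta|^2$. The quantity $m$ is proportional to the current and is independent of $n$. In particular, $|R_0|^2=|R|^2+|T|^2$.

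Complex conjugation preserves (2), so we may replace a state incident from the right by its conjugate. Both scattering problems then have $m=|T|^2/2$, and they differ only in their boundary conditions:

$$
\begin{aligned}
\text{from the left:}&\quad S_{\rm left}=m+|R|^2,&\quad S_{\rm right}&=m,\\
\text{from the right:}&\quad S_{\rm left}=m,&\quad S_{\rm right}&=m+|R|^2.
\end{aligned} \tag{6}
$$

Iterating (2) gives $|R_0|^2=|T|^2|\Pi_k(|T|^2)|^2/s^2$, where $\Pi_k$ is a polynomial. This function of $|T|^2$ is continuous, vanishes at zero, and is at least $|T|^2$. Hence a stationary state exists at every incident intensity. There may be several.

These facts also show what no lattice can do.

- Exact blocking is impossible, because $T=0$ forces $\phi\equiv0$.
- As the intensity tends to zero, $t_+$ and $t_-$ tend to the same linear value.
- If all $\gamma_n>0$, each step of (2) raises the degree in $|T|^2$, so $\Pi_k$ is nonconstant for every $k\in[0,\pi]$. Thus $t_\pm\to0$ at large intensity. At fixed intensity, the factor $s^{-2}$ gives states with $t_\pm\to0$ as $k\to0$ or $\pi$.

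A positive error, a compact intensity window and some excluded wavenumbers are therefore unavoidable.

## III. RESULTS

Throughout, $\gamma>0$ and $\nu\ge0$ are fixed. We treat stationary waves first and wave packets second.

### A. TILTED SUPERLATTICE

Take $P$ cells of $L$ sites each, so that $N=PL$. For $1\le n\le N$ set

$$
V_n=-\frac{\alpha h^2n}{L^2}-\kappa h\,\mathbf 1_{\{L\text{ divides }n\}},\qquad
\gamma_n=\frac{h\gamma}{L},\qquad \nu_n=\frac{h\nu}{L},\qquad
P=\left\lceil\frac{3\pi}{\alpha h^2}\right\rceil. \tag{7}
$$

This is a uniform nonlinear chain with equally spaced weak impurities and a constant tilt. Let $K_\eta$ be the set of $k\in(0,\pi)$ at distance at least $\eta$ from $0,\pi/3,\pi/2,2\pi/3$ and $\pi$.

**Theorem 1.** *Let $M>0$, $0<\delta\le1$ and $0<\eta<1/4$. There are $\kappa,\alpha,h\in(0,1)$ such that, for all sufficiently large $L$, every stationary state of (7) with $|R_0|^2\le M$ satisfies*

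$$
\begin{aligned}
|R|^2&\le\delta &&\text{for incidence from the left, if }k\in K_\eta,\\
|T|^2&<\delta &&\text{for incidence from the right, if }k\in K_\eta\text{ and }|\sin kL|\ge\eta.
\end{aligned} \tag{8}
$$

*Consequently, for any $0<\varepsilon<1$ and $0<I_1<I_2$, a single lattice satisfies*

$$
t_+\ge1-\varepsilon,\qquad t_-\le\varepsilon \tag{9}
$$

*for every stationary state with $I_1\le|R_0|^2\le I_2$ and every $k\in(0,\pi)$ outside a fixed set of measure less than $\varepsilon$.*

The tilt carries each wavenumber through a Bragg resonance of the impurities. A solution can remain in resonance only if its intensity grows toward the right. By (6), this is the profile of a wave that arrives from the right and is reflected. A wave from the left would need the opposite profile to be reflected, so it passes through.

We choose the parameters in the order $\kappa,\alpha,h,L$. Each condition on a parameter involves only the earlier ones. Constants $C$ may depend on $\gamma,M,\delta,\eta,\kappa$ and an upper bound for $\nu$, but not on $\alpha,h,L$ or $k\in K_\eta$.

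#### 1. Transfer across one cell

The kick in (4) leaves $a_n+b_n$ unchanged. We may therefore apply the impurity after the rest of its cell.

In cell $j$, where $0\le j<P$, write $a_{jL+r}=e^{ikr}\tilde a_r$ and $b_{jL+r}=e^{-ikr}\tilde b_r$. Without the impurity, $\mathbf z_r=(\tilde a_r,\tilde b_r)$ satisfies

$$
\mathbf z_r-\mathbf z_{r-1}=\frac1L\sum_{p=-3}^{3}e^{2ikpr}\,\mathbf F_p(\mathbf z_{r-1},r/L),
$$

where each $\mathbf F_p$ is a polynomial in $\mathbf z$, $\bar{\mathbf z}$ and $r/L$.

For $p\ne0$, the partial sums of $e^{2ikpr}$ are at most $1/|\sin pk|$ in modulus, which is bounded on $K_\eta$. While $\mathbf z$ is bounded, $\mathbf F_p$ changes by $O(1/L)$ per site. Summation by parts then shows that the terms with $p\ne0$ contribute $O(1/L)$ in total. By Gronwall's inequality, $\mathbf z_r$ stays within $O(1/L)$ of the solution, at $y=r/L$, of

$$
\frac{d\tilde a}{dy}=-\frac{ih}{2s}\Big[-\alpha h(j+y)+\gamma\big(|\tilde a|^2+2|\tilde b|^2\big)
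+\nu\big(|\tilde a|^4+6|\tilde a|^2|\tilde b|^2+3|\tilde b|^4\big)\Big]\tilde a
$$

and the corresponding equation with $\tilde a\leftrightarrow\tilde b$ and $i\to-i$. This system conserves $|\tilde a|$ and $|\tilde b|$, which also justifies the boundedness assumption.

Put $g=h/s$. Up to $O(1/L)$, the cell without its impurity preserves $S$ and rotates $\zeta$ by the angle $2kL+g[\alpha h(j+\frac12)-\Omega(S)]$, where

$$
\Omega(S)=3\gamma S+\nu(10S^2-2m^2). \tag{10}
$$

For $S\ge m$ we have $\Omega\ge0$ and $\Omega'\ge3\gamma$.

Now let $\rho=\kappa g/2$, $c=\sqrt{1+\rho^2}$ and $\vartheta=\arctan\rho$. The impurity acts on $(a,b)$ by

$$
\begin{pmatrix}1+i\rho&i\rho\\-i\rho&1-i\rho\end{pmatrix}
=\mathsf D\begin{pmatrix}c&i\rho\\-i\rho&c\end{pmatrix}\mathsf D,\qquad
\mathsf D=\mathrm{diag}(e^{i\vartheta/2},e^{-i\vartheta/2}).
$$

Each factor $\mathsf D$ rotates $\zeta$ by $\vartheta$. Using $S$ and $e^{-i\vartheta}a\bar b$ at the bond $n=jL$ as the variables $S_j$ and $\zeta_j$, we obtain the *cell map*

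$$
\begin{gathered}
\tilde X_j+i\tilde Y_j=e^{i\theta_j}\zeta_j,\qquad X_{j+1}=\tilde X_j,\\
Y_{j+1}=(1+2\rho^2)\tilde Y_j+2c\rho S_j,\qquad
S_{j+1}=(1+2\rho^2)S_j+2c\rho\tilde Y_j,
\end{gathered} \tag{11}
$$

with

$$
\theta_j=\Phi_j-g\Omega(S_j),\qquad \Phi_j=2kL+2\vartheta+\alpha hg\left(j+\tfrac12\right).
$$

One step changes $S$ by a factor $1+O(h)$. The map is Lipschitz on bounded sets, uniformly in $\Phi_j$, and $P$ does not depend on $L$. Therefore, as $L\to\infty$, the lattice solution and the orbit of (11) with the same left data differ by $O(1/L)$ over all $P$ cells. This holds uniformly for $k\in K_\eta$ and $S_{\rm left}\le M$.

Set $\Lambda=\alpha^{-3}$, and take $\alpha$ so small that $\Omega\le\Lambda/2$ for $S\le M+5$. Call step $j$ *resonant* if

$$
d_j:=\operatorname{dist}(\Phi_j,2\pi\mathbb Z)\le\Lambda g.
$$

The total sweep $\Phi_P-\Phi_0$ lies between $3\pi$ and $4\pi/\sin\eta$. For small $h$, the steps therefore form at most

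$$
Q=5+4/\sin\eta
$$

runs, alternately resonant and nonresonant. No resonance is skipped, since $\alpha hg<2\Lambda g$.

#### 2. Between resonances

Put $\sigma=\rho/c$. Equation (11) gives $S_{j+1}-\sigma Y_{j+1}=S_j+\sigma\tilde Y_j$. A rotation by $\theta_j$ satisfies $\tilde Y_j+Y_j=-\cot(\theta_j/2)(\tilde X_j-X_j)$. Together these give the exact identity

$$
(S_{j+1}-\sigma Y_{j+1})-(S_j-\sigma Y_j)=-\sigma\cot\frac{\theta_j}{2}\,(X_{j+1}-X_j). \tag{12}
$$

Consider any part of a nonresonant run on which $S\le M+3$. Let $Z$ be the largest value of $|\zeta_j|$ on it, endpoints included.

There $|\theta_j-\Phi_j|\le d_j/2$. Thus all $\theta_j$ lie between the same two multiples of $2\pi$, and $|\cot(\theta_j/2)|\le C/(\Lambda g)$. Also $|\theta_{j+1}-\theta_j|\le Cg^2$. Since the $\Phi_j$ have spacing $\alpha hg$,

$$
\sum_j\left|\cot\frac{\theta_{j+1}}2-\cot\frac{\theta_j}2\right|
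\le Cg^2\sum_jd_j^{-2}
\le C\left(\frac1{\Lambda^2}+\frac1{\alpha h\Lambda}\right).
$$

Sum (12) by parts and use $\sigma\le Ch$. For $h\le\alpha^2$, the net change of $S$ over this part of the run obeys

$$
|\Delta S|\le CZ\left(h+\frac1{\alpha\Lambda}\right)\le C\alpha^2Z. \tag{13}
$$

If the run starts at $\zeta=0$, it starts at $S=m$. Then $|\zeta_j|^2=(S_j-m)(S_j+m)\le C\alpha^2Z$ throughout, and so

$$
Z\le C\alpha^2. \tag{14}
$$

#### 3. Passage through a resonance

In a resonant run near $2\pi p$, put $\lambda_j=(\Phi_j-2\pi p)/g$ and $\beta=\alpha s$. Up to a local error $O(g^2)$, the map (11) is the Euler scheme with step $g$ for

$$
X'=(\Omega(S)-\lambda)Y,\qquad Y'=(\lambda-\Omega(S))X+\kappa S,\qquad
S'=\kappa Y,\qquad \lambda'=\beta. \tag{15}
$$

Here primes denote derivatives in $x=gj$. The flow preserves $S^2-X^2-Y^2=m^2$.

The run has length at most $2\Lambda/\beta+g$, and $|S'|\le\kappa S$, so solutions stay bounded on it. For fixed $\alpha$ and initial value $S\le M+3$, the map and the flow therefore differ by $O(h)$, uniformly in $k$ and $L$. We need two properties of the flow.

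**Lemma 1 (the intensity can fall only slightly).** *For any solution of (15) and any $x_1<x_2$,*

$$
S(x_1)-S(x_2)\le4\sqrt{\frac{\kappa S(x_1)}{3\gamma}}. \tag{16}
$$

*Proof.* Write $S_+=S(x_1)$ and $S_-=S(x_2)$, and suppose $d=S_+-S_->0$. Shrink the interval, keeping these end values, so that $S_-\le S\le S_+$ throughout. Choose $x_0$ in it with $S(x_0)=S_c:=(S_++S_-)/2$.

By (15), $\kappa X'=(\Omega(S)-\lambda)S'$. Integration by parts gives

$$
\begin{aligned}
\kappa[X(x_0)-X(x_1)]&=-\int_{S_c}^{S_+}\Omega\,dS+\frac d2\lambda(x_0)-\beta\int_{x_1}^{x_0}(S_+-S)\,dx,\\
\kappa[X(x_2)-X(x_0)]&=-\int_{S_-}^{S_c}\Omega\,dS+\frac d2\lambda(x_0)+\beta\int_{x_0}^{x_2}(S-S_-)\,dx.
\end{aligned}
$$

Subtract the first line from the second. Since $\beta>0$, $\Omega'\ge3\gamma$ and $|X|\le S_+$, we get $4\kappa S_+\ge3\gamma d^2/4$. This is (16). ∎

**Lemma 2 (capture).** *Let $\delta/2\le m\le M$. Suppose a solution of (15) has $|\zeta|\le C\alpha^2$ at some $\lambda\in[-\Lambda,-\Lambda+1]$. If $\alpha$ is small enough, then $S$ exceeds $M+3$ before $\lambda$ reaches $\Lambda/2$.*

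*Proof.* For frozen $\lambda$, the system has an equilibrium with $Y=0$ and $X=X_*>0$, determined by

$$
\lambda=\Omega(S_*)-\frac{\kappa S_*}{X_*},\qquad S_*=\sqrt{m^2+X_*^2}. \tag{17}
$$

Differentiation gives

$$
\frac{d\lambda}{dX_*}=\frac{A}{S_*},\qquad A=\Omega'(S_*)X_*+\frac{\kappa m^2}{X_*^2}>0.
$$

Thus $X_*$ increases from $0$ to $\infty$ as $\lambda$ runs over the real line. We follow it until $S_*=M+4$, which happens at some $\lambda<\Omega(M+4)\le\Lambda/2$. The estimates below hold as long as $S\le M+5$.

Define

$$
D=S_*S-X_*X-m^2=\tfrac12\left[|\zeta-X_*|^2-(S-S_*)^2\right].
$$

We have $D\ge0$, because $\sqrt{m^2+|\zeta|^2}$ is a 1-Lipschitz function of $\zeta$. Let $E$ be the value of $H=\int^S\Omega-\lambda S-\kappa X$ minus its value at the equilibrium. By (17),

$$
E=\int_{S_*}^{S}[\Omega(y)-\Omega(S_*)]\,dy+\frac{\kappa D}{X_*}. \tag{18}
$$

It follows that

$$
E\ge\tfrac32\gamma(S-S_*)^2,\qquad |\zeta-X_*|^2\le CE. \tag{19}
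$$

Along (15), $H'=-\beta S$, while the equilibrium value of $H$ has derivative $-\beta S_*$. Hence $E'=-\beta(S-S_*)$.

We cancel this term with a multiple of $Y'$. Equation (17) and the identity $X_*(S_*X-X_*S)=m^2(S-S_*)-S_*D$ give

$$
Y'=-A(S-S_*)+\frac{\kappa S_*D}{X_*^2}+\mathcal E,
$$

where

$$
\mathcal E=-[\Omega(S)-\Omega(S_*)](X-X_*)-10\nu X_*(S-S_*)^2.
$$

By (19), $|\mathcal E|\le CE$. Moreover,

$$
\frac1A=\frac{X_*^2}{\Omega'(S_*)X_*^3+\kappa m^2}
$$

is bounded and has a bounded derivative in $X_*$, down to $X_*=0$. So $\mathcal L=E-\beta Y/A$ satisfies $|\mathcal L-E|\le C\alpha$. Using $X_*'=\beta S_*/A$, we find

$$
\frac{d\mathcal L}{dX_*}=-\frac{\kappa D}{X_*^2}-\frac{\mathcal E}{S_*}-\beta Y\frac{d(1/A)}{dX_*}\le C(E+\alpha).
$$

The variable $X_*$ ranges over an interval of length at most $M+4$, whatever the value of $\Lambda$. Gronwall's inequality therefore gives $E\le C(E_{\rm start}+\alpha)$.

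At the start, (17) gives $\kappa S_*/X_*\ge\Lambda-1$, so $X_*\le C/\Lambda$. It then also gives $\kappa/X_*\le2\Lambda/m$. By (18),

$$
E_{\rm start}\le C\Lambda|\zeta-X_*|^2\le C\alpha^{-3}\alpha^4=C\alpha.
$$

Thus $E\le C\alpha$. For small $\alpha$, (19) gives $|S-S_*|<1$. The condition $S\le M+5$ therefore persists, and $S>M+3$ when $S_*=M+4$. ∎

#### 4. Transmission coefficient

We can now prove Theorem 1. Choose $\kappa$ so that

$$
4\sqrt{\frac{\kappa(M+3)}{3\gamma}}\le\frac{\delta}{4Q}.
$$

Then choose $\alpha$, and after it $h$, small enough for the preceding estimates. By (13) and Lemma 1, we can also ensure that any part of a run on which $S\le M+3$ lowers $S$ by at most $\delta/(2Q)$.

Every orbit of the cell map then satisfies

$$
S_P\le M+1\quad\Longrightarrow\quad S_j\le S_P+\frac\delta2\ \text{ for all }0\le j\le P. \tag{20}
$$

To see this, let $j_0$ be the smallest index such that $S_j\le M+3$ for all $j\ge j_0$. Adding the contributions of at most $Q$ runs proves the inequality for $j\ge j_0$. In particular, $S_{j_0}\le M+2$. If $j_0>0$, then $S_{j_0-1}\le(1+Ch)S_{j_0}\le M+3$ for small $h$, contradicting minimality. Hence $j_0=0$.

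Take a stationary state with $|R_0|^2\le M$. It has $S\le M$ in both side chains. Start the cell map from its left data. For large $L$ we have $|S_P-S_{\rm right}|\le\delta/2$, and (20) yields

$$
S_j\le S_{\rm right}+\delta\le M+1\qquad(0\le j\le P). \tag{21}
$$

*Incidence from the left.* Setting $j=0$ in (21) and using (6) gives $|R|^2\le\delta$.

*Incidence from the right.* Here $\zeta_0=0$. Suppose $|T|^2\ge\delta$, so that $m\ge\delta/2$. The condition $|\sin kL|\ge\eta$ gives $d_0\ge2\eta-O(h)>\Lambda g$, so the first run is nonresonant.

By (14) and (21), the orbit enters the first resonant run with $|\zeta|\le C\alpha^2$ and $\lambda\in[-\Lambda,-\Lambda+1]$. This whole run lies inside the lattice, because the total sweep is at least $3\pi$. Lemma 2 and the $O(h)$ comparison with (15) now give $S_j>M+2$ for some $j$. This contradicts (21), and (8) follows.

For (9), take $M\ge I_2$, $\delta=\min(1,\varepsilon I_1)$ and $\eta=\varepsilon/12$. The excluded wavenumbers have measure at most $8\eta+2\arcsin\eta<\varepsilon$. ∎

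Any prescribed $k_0\in(0,\pi)$ other than $\pi/3,\pi/2,2\pi/3$ can be included among the working wavenumbers. Indeed, $|\sin k_0L|+|\sin k_0(L+1)|\ge\sin k_0$, so for small $\eta$ one of any two consecutive values of $L$ works.

The coefficients $\gamma_n=1$, $\nu_n=1/2$ used in [10] are also covered. Our estimates are uniform for $0\le\nu\le1$, so we may take $\gamma=1$ and $\nu=h/(2L)$. The rescaled field $\sqrt{h/L}\,\phi_n$ then has exactly those coefficients, and the arbitrary ratio $I_2/I_1$ is unchanged.

#### 5. Rectifying factor

In [10], following [8], the two directions are compared at equal transmitted intensity through

$$
f=\frac{t_+(k,|T|^2)-t_-(k,|T|^2)}{t_+(k,|T|^2)+t_-(k,|T|^2)}.
$$

Apply Theorem 1 with $\delta=\min(1,\varepsilon I_1)$ and $M=1+I_2/\varepsilon$, and let $I_1\le|T|^2\le I_2$.

For incidence from the right, (8) forces $|R_0|^2>M$, so $t_-<\varepsilon$. For incidence from the left, increase $|T|^2$ from $0$ to $I_2$. The continuous function $|R_0|^2$ cannot reach $M$, since (8) would then give $M\le I_2+\delta$. Hence $|R|^2\le\delta$ throughout.

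For the same wavenumbers as in (9), and over the whole window of transmitted intensities, we obtain

$$
f\ge1-2\varepsilon\quad\text{together with}\quad t_+\ge1-\varepsilon. \tag{22}
$$

### B. TRIMER WITH A NONLINEAR TAIL

Fix any $k\in(0,\pi)$ and let $v=2\sin k$ be the group velocity. The lattice now depends on parameters $\Gamma,\mu,w$, chosen in that order. Put $U=\sqrt{w/\Gamma}$ and $\ell=\lfloor w^{5/4}\rfloor$. Relabel the sites so that the scatterer occupies $-1\le n\le2\ell$, and set

$$
\begin{gathered}
V_{\pm1}=U,\qquad V_0=-2\cos k+\frac{2(U+\cos k)}{|U+e^{ik}|^2},\\
(\gamma_n,\nu_n)=\frac{\mu v}{\ell}(\gamma,\nu)\qquad(\ell<n\le2\ell).
\end{gathered} \tag{23}
$$

All other coefficients vanish. At time $\tau_0=-n_0/v$ we launch the packet

$$
\psi_n(\tau_0)=B\exp\left[-\frac{(n\pm n_0)^2}{u^2w^2}\pm ikn\right], \tag{24}
$$

where the upper sign means incidence from the left. The wave packet transmission coefficients are

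$$
t^{\rm p}_+(\tau)=\frac{\sum_{n>2\ell}|\psi_n(\tau)|^2}{\|\psi\|^2},\qquad
t^{\rm p}_-(\tau)=\frac{\sum_{n<-1}|\psi_n(\tau)|^2}{\|\psi\|^2}.
$$

**Theorem 2.** *Let $0<\varepsilon<1$, $0<I_1<I_2$ and $u_1\ge1$. There are $\Gamma,\mu>0$ such that, for all sufficiently large $w$, the solutions of (1), (23) and (24) satisfy*

$$
t^{\rm p}_+(\tau)\ge1-\varepsilon,\qquad t^{\rm p}_-(\tau)\le\varepsilon\qquad\text{for all }\tau\ge3\ell/v,
$$

*whenever $I_1\le B^2\le I_2$, $1\le u\le u_1$ and $3\ell\le n_0\le10\ell$.*

The trimer is a narrow filter. A packet from the left meets it first and passes. A packet from the right is spectrally broadened by the tail before it reaches the filter, and is reflected.

#### 1. Transmission coefficient of the trimer

For a linear wave of wavenumber $q$, put $z=U+e^{-iq}$ and $d(q)=V_0+2\cos q$. Let $\mathcal T$ and $\mathcal R$ be the transmitted and reflected amplitudes for unit incidence. They are the same from both sides, because the trimer is mirror symmetric.

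Starting from $\phi_n=\mathcal Te^{iqn}$ for $n\ge1$, the map (2) gives

$$
\phi_0=\mathcal Te^{iq}z,\qquad \phi_{-1}=\mathcal Te^{iq}(d(q)z-1),\qquad
\phi_{-2}-e^{iq}\phi_{-1}=\mathcal Te^{iq}z(d(q)z-2).
$$

Matching to $e^{iqn}+\mathcal Re^{-iqn}$ for $n\le-1$ yields

$$
\mathcal T=\frac{e^{-2iq}\,\bar z/z}{1+i\xi},\qquad \mathcal R=-i\xi\,\mathcal T,\qquad
\xi=\frac{|z|^2d(q)-2(U+\cos q)}{2\sin q}.
$$

The choice of $V_0$ makes $\xi(k)=0$. More precisely,

$$
\xi(q)=\frac{\cos q-\cos k}{\sin q}\,\big(|z|^2+Ud(k)-1\big).
$$

Write $q=k+p/w$ with $|p|\le2\sqrt w$. Since $U^2=w/\Gamma$ and $Ud(k)=O(1)$, each $p$-derivative of $\xi$ of order at least one is bounded uniformly in $w$. As $\xi$ is real, $\mathcal T$, $\mathcal R$ and each of their $p$-derivatives are uniformly bounded too. Finally, $\xi\to-p/\Gamma$ as $w\to\infty$, so

$$
|\mathcal T|^2\longrightarrow\frac{\Gamma^2}{\Gamma^2+p^2} \tag{25}
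$$

locally uniformly in $p$.

#### 2. Gaussian wavepacket dynamics

Fix $\Gamma$ and $\mu$, and let $w\to\infty$. All estimates are uniform in the allowed $B,u,n_0$. By a *packet with envelope $F$* we mean

$$
e^{i(\pm kn-\omega\tau)}F(y),\qquad y=\frac{\pm n-v\tau}{w},
$$

where $F$ stays in a bounded subset of the Schwartz space. Its squared norm is $w\int|F|^2+O(1)$.

Call a quantity *negligible* if it decays faster than every power of $w$. Since $\ell/w\sim w^{1/4}$, a packet has negligible norm on the sites at distance at least $\ell/4$ from its center. Up to a constant phase, (24) is a packet with envelope $F_0(y)=Be^{-y^2/u^2}$.

We use the standard method of constructing an approximate solution and bounding its residual [18]. Let $\chi$ satisfy (1) with residual $\mathrm{Res}$, and let $\chi$ be uniformly bounded on the nonlinear sites. The difference $r=\psi-\chi$ obeys

$$
i\dot r_n=-r_{n+1}-r_{n-1}+W_n(\psi)r_n+[W_n(\psi)-W_n(\chi)]\chi_n-\mathrm{Res}_n.
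$$

The first three terms on the right preserve the norm. Therefore, while $\|r\|\le1$,

$$
\frac{d\|r\|}{d\tau}\le\frac C\ell\|r\|+\|\mathrm{Res}\|. \tag{26}
$$

The first three stages below last for a time $O(\ell)$. In each, the initial mismatch and $\int\|\mathrm{Res}\|\,d\tau$ are $O(w^{-1/4})$. Equation (26) then gives $\|r\|=O(w^{-1/4})$ throughout these stages.

*Approach, $\tau_0\le\tau\le-\ell/(2v)$.* Put $G(I)=\gamma I+\nu I^2$ and

$$
c_n^+=\min\{1,\max\{0,(n-\ell)/\ell\}\},\qquad c_n^-=1-c_n^+.
$$

For an envelope $F$, define

$$
\chi_n=e^{i(\pm kn-\omega\tau)}\mathcal A_n,\qquad
\mathcal A_n=F(y)\exp\left[-i\mu c_n^\pm G(|F(y)|^2)\right]. \tag{27}
$$

Apart from the carrier factor, the residual is

$$
i\dot{\mathcal A}_n\pm i\sin k\,(\mathcal A_{n+1}-\mathcal A_{n-1})
+\cos k\,(\mathcal A_{n+1}-2\mathcal A_n+\mathcal A_{n-1})-W_n\mathcal A_n.
$$

Expand the differences by Taylor's formula. The first derivatives in $y$ cancel, and the first derivative in $c_n^\pm$ cancels the nonlinear term.

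The remainder is $O(w^{-2}(1+y^2)^{-1})$, except at the two ends of the tail and on the trimer. At $n=\ell$ and $n=2\ell$ it is $O(\ell^{-1}(1+y^2)^{-1})$. On the trimer it is negligible, because the packet is far away. Thus

$$
\int\|\mathrm{Res}\|\,d\tau=O(\ell w^{-3/2}+w/\ell)=O(w^{-1/4}).
$$

Take $F=F_0$. At the end of this stage, the incoming packet has envelope

$$
F_+=F_0\quad\text{(from the left)},\qquad
F_-=F_0e^{-i\mu G(F_0^2)}\quad\text{(from the right)}. \tag{28}
$$

*Crossing the trimer, $|\tau|\le\ell/(2v)$.* Let $\Theta$ be a smooth cutoff equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $\phi_n^\pm(q)$ be the unit-incidence scattering states of the trimer alone. With $\hat F(p)=\int F(y)e^{-ipy}dy$ and $q=k+p/w$, set

$$
\chi_n(\tau)=\frac1{2\pi}\int\hat F_\pm(p)\,\Theta(p/\sqrt w)\,\phi^\pm_n(q)\,e^{-i\omega(q)\tau}\,dp.
$$

This solves the linear equation with the trimer exactly. On each side of the trimer it is a sum of packets. Their envelopes have Fourier transforms $\hat F_\pm\Theta e^{-i\tau\varpi}$ multiplied by $1$, $\mathcal R$ or $\mathcal T$, where

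$$
\varpi(p)=\omega(k+p/w)-\omega(k)-vp/w.
$$

The derivative bounds on $\mathcal R$ and $\mathcal T$ keep these envelopes bounded in the Schwartz space. All their centers satisfy $|n|\le\ell/2$. Hence $\chi$ is negligible on the tail, and so is its residual.

Each $p$-derivative of $\tau\varpi$, including the zeroth, is $O(\ell w^{-2}(1+p^2))$. Dropping $e^{-i\tau\varpi}$ therefore changes an envelope by $O(w^{-3/4})$ in each Schwartz seminorm, and changes the packet by $O(w^{-1/4})$ in norm.

At $\tau=-\ell/(2v)$, each outgoing term is centered on the opposite side from the half-line where it appears, so it is negligible. At $\tau=\ell/(2v)$, the same holds for the incoming term. The value $\chi_0$ is negligible at both times, since $\phi_0^\pm$ is $U$ times a multiplier with bounded derivatives.

Thus $\chi$ matches the preceding stage to $O(w^{-1/4})$. It ends as two outgoing packets whose envelopes have Fourier transforms $\mathcal T\Theta\hat F_\pm$ and $\mathcal R\Theta\hat F_\pm$.

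*Departure, $\ell/(2v)\le\tau\le\tau_1:=3\ell/v$.* Use (27) for the packet moving right, and an unchanged envelope for the packet moving left. The latter is negligible on the scatterer, so the residual estimate of the first stage applies to their sum. The tail changes only the phase of the right moving envelope.

*Escape, $\tau\ge\tau_1$.* Replace the two packets by exact solutions $\chi^+$ and $\chi^-$ of the free lattice. To do so, multiply their envelope transforms by $\Theta(p/\sqrt w)e^{-i(\tau-\tau_1)\varpi}$. The change at $\tau_1$ is negligible.

On the support of the cutoff, $|\varpi^{(j)}|\le C_jw^{-3/2}$ for $j\ge1$. Suppose $|\pm n-v\tau|\ge v\tau/3$. Then the phase $py-(\tau-\tau_1)\varpi$, divided by $y$, has first derivative $1+O(w^{-1/2})$ and bounded higher derivatives. Repeated integration by parts gives

$$
|\chi_n^\pm(\tau)|\le C_j|y|^{-j}\qquad\text{for every }j. \tag{29}
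$$

This applies to $\chi^+$ at all $n\le2\ell$ and to $\chi^-$ at all $n\ge-1$.

For $r=\psi-\chi^+-\chi^-$, the reality of $W_n(\psi)$ gives

$$
\frac{d\|r\|}{d\tau}\le\|W(\psi)(\chi^++\chi^-)\|.
$$

Norm conservation gives $|W_n(\psi)|\le Cw^2$, and $W_n$ vanishes outside the scatterer. By (29), the integral of the right side over $[\tau_1,\infty)$ is negligible. Hence $\|r\|=O(w^{-1/4})$ for all later times.

Combining the four stages with (25), we obtain, uniformly for $\tau\ge\tau_1$,

$$
t^{\rm p}_\pm(\tau)=\frac1{2\pi\int F_0^2}\int\frac{\Gamma^2}{\Gamma^2+p^2}\,|\hat F_\pm(p)|^2\,dp+o(1). \tag{30}
$$

It remains to choose the parameters. For incidence from the left, the limiting loss is at most

$$
\frac{\int (F_0')^2}{\Gamma^2\int F_0^2}=\frac1{\Gamma^2u^2}.
$$

Taking $\Gamma^2=2/\varepsilon$ makes it at most $\varepsilon/2$.

For incidence from the right, the phase $G(F_0^2)$ in (28) has nonzero derivative for $y\ne0$. The regions $|y|<y_0$ and $|y|>1/y_0$ contribute arbitrarily little to $\hat F_-(p)$ when $y_0$ is small. On the remaining region, one integration by parts gives $O((1+|p|)/\mu)$. Thus $\hat F_-(p)\to0$ as $\mu\to\infty$, for each $p$ and uniformly in $B$ and $u$.

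Also $|\hat F_-|\le\int|F_0|$, and the Lorentzian in (30) is integrable. By dominated convergence, a large $\mu$ makes the limiting transmission at most $\varepsilon/2$. Finally, take $w$ so large that the error in (30) is below $\varepsilon/2$. This proves Theorem 2. ∎

## IV. SUMMARY AND CONCLUSION

We have shown that finite cubic-quintic lattices approach the ideal diode values $t_+=1$ and $t_-=0$. One tilted superlattice does so over any prescribed intensity window, on every stationary branch, and on all but an arbitrarily small fraction of the band. Its rectifying factor and its forward transmission tend to one together. The loss of transmission and the preference for small wavenumbers found in [10] thus belong to the short chains studied there, and are not limits of the model.

A second lattice reaches the same values for Gaussian wave packets under the full time dependent equation. It can be built for any carrier wavenumber and any range of amplitudes, and the bounds hold at all times after the packet has left the scatterer.

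The results have several limits. The lattices are very long, and we have not estimated the smallest possible $N$. The wavenumbers excluded from the blocking statement include narrow intervals around the multiples of $\pi/L$, so the working set is not one interval. We do not claim that the stationary states of Theorem 1 are dynamically stable, and the lattice of Theorem 2 is tuned to one carrier. Both theorems concern incidence from one side at a time, in keeping with dynamic reciprocity [19]. Whether one lattice can combine the band coverage of the first construction with the dynamical guarantee of the second remains open.
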